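\documentclass{ws-procs975x65}
\begin{document}

\title{Does the Born-Oppenheimer correction enhance or suppress the primordial power spectrum?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear equation that the Born-Oppenheimer method yields for the two-point function of
cosmological perturbations is solved, at order $m_P^{-2}$, on an arbitrary background with a
Bunch-Davies past. One term of this equation is first shown to have been used with the wrong sign.
The corrected equation has exactly one non-oscillating solution that comes from a quantum state,
and this solution is a single quadrature with no adjustable constant. An inequality then shows that
evolution well outside the horizon enhances the power. The long-wavelength spectrum is evaluated for
power-law inflation and for constant slow-roll indices, exactly in those indices. The loss of power
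previously found in slow-roll inflation becomes an enhancement, and the de Sitter result is
reconciled with that of the unitary weak-coupling expansion.
\end{abstract}

\bodymatter

\section{Introduction}

The anisotropies of the Cosmic Microwave Background (CMB) are among the few observables to which
the Wheeler-DeWitt equation can be applied, but the sign of the resulting correction has long been
debated. A JWKB analysis gave a suppression of large-scale power in Ref.~\refcite{Kief12} and an
enhancement in Ref.~\refcite{Bini13}.

Building on Refs.~\refcite{BV,Bertoni}, Kamenshchik, Tronconi and Venturi \cite{Kam13} derived by the
Born-Oppenheimer (BO) method a nonlinear equation for the two-point function, and solved it to first
order in de Sitter space. Bini and Esposito \cite{BE14,BE15} let the frequency be perturbed as well,
and found a Green-function representation and families of spectra with free constants. Slow-roll
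inflation was treated in Ref.~\refcite{Kam14} by matching short- and long-wavelength approximations.
One constant remained free there, and a loss of power was found, which motivated the comparisons with
data of Refs.~\refcite{Kam15,Kam16}.

In parallel, Ref.~\refcite{BKK} treated de Sitter space and first-order slow roll by a weak-coupling
expansion, dropping terms that appeared to violate unitarity. Chataignier and Kr\"amer \cite{CK} kept
these terms and found in de Sitter space a late-time logarithm, which is absent from the solution of
Ref.~\refcite{Kam13}. The approaches are compared in Ref.~\refcite{CKM}, and the extension of the
unitary calculation to slow roll is proposed as future work in Ref.~\refcite{Chat23}. The recent
Ref.~\refcite{STV} studies a different effect, due to the width of the inflaton wave packet, and
omits the non-adiabatic terms considered here.

Section 2 corrects the nonlinear equation, and Sect.~3 solves it on a general background and fixes
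all constants. Section 4 determines the sign of the super-horizon effect and recovers the result of
Ref.~\refcite{CK} as a check. Section 5 gives the power-law and slow-roll spectra. As in the works
just quoted, all results concern the coefficient of $m_P^{-2}$ in the perturbative expansion.

\section{The nonlinear equation of the Born-Oppenheimer method revisited}

Consider a spatially flat FRW universe and one real Mukhanov-Sasaki mode $v$, with Hamiltonian
$\hat H=(\hat\pi^2+\omega^2\hat v^2)/2$, where $\omega^2=k^2-z''/z$ is a prescribed real function. If
$U(a)$ denotes the energy of the homogeneous matter, the Wheeler-DeWitt equation is
\begin{equation}
\left[\frac{1}{2m_P^2}\frac{\partial^2}{\partial a^2}+U+\hat H\right]\Psi=0 .
\label{wdw}
\end{equation}
Write $\Psi=\psi(a)\chi(a,v)$ with $\|\chi\|=1$ and $\langle\chi|\partial_a\chi\rangle=0$. The
component of (\ref{wdw}) along $\chi$ is
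\begin{equation}
\partial_a^2\psi+\left[2m_P^2\left(U+\langle\hat H\rangle\right)-\|\partial_a\chi\|^2\right]\psi=0 .
\label{grav}
\end{equation}
Its current is conserved, so that on an expanding branch
$\psi\propto a'^{-1/2}\exp(-im_P^2\int a'\,{\rm d}a)$ for some positive function $a'$. This defines
conformal time $\eta$ by $a'={\rm d}a/{\rm d}\eta$. The component orthogonal to $\chi$ becomes
\begin{equation}
i\chi'=\left(1-|\chi\rangle\langle\chi|\right)\left[\hat H\chi+(g\chi')'\right],
\qquad g\equiv\frac{1}{2m_P^2a'^2}.
\label{bo}
\end{equation}
Up to the dynamical phase, this is Eq.~(18) of Ref.~\refcite{Kam13} (arXiv numbering). As there,
$a(\eta)$ and $\omega(\eta)$ are regarded as given, and $g$ is the perturbation.

Let $p=\langle\hat v^2\rangle$ and $h\equiv p'^2+4\omega^2p^2-1$. The equation to be studied is
\begin{equation}
Lp+\frac{F}{m_P^2}=0,\qquad
L\equiv\frac{{\rm d}^3}{{\rm d}\eta^3}+4\omega^2\frac{{\rm d}}{{\rm d}\eta}+2(\omega^2)',
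\label{master}
\end{equation}
\begin{equation}
F=\kappa\left[\frac{h}{4a'^2}\right]'''+\left[\frac{p'(h+2)}{4pa'^2}\right]''
+\left[\frac{h^2+4p'^2}{8p^2a'^2}\right]'-\frac{\omega\omega' h}{a'^2}.
\label{F}
\end{equation}
References \refcite{Kam13,BE15,Kam14,Kam16} have $\kappa=-1$. We now prove that
{\it Eq.~(\ref{bo}) implies (\ref{master}) to first order with $\kappa=+1$.}

Let $u''+\omega^2u=0$ and $u\bar u'-\bar uu'=i$, and define
\begin{equation}
p_0\equiv|u|^2,\qquad E\equiv\tfrac12\left(|u'|^2+\omega^2|u|^2\right),\qquad
B\equiv u'^2+\omega^2u^2 .
\end{equation}
From now on $h$ is evaluated on $p_0$. Since $u\bar u'=(p_0'+i)/2$, one has
\begin{equation}
\begin{gathered}
4p_0|u'|^2=1+p_0'^2,\qquad p_0''=2\left(|u'|^2-\omega^2p_0\right),\\
h=8p_0E-2,\qquad E'=\omega\omega'p_0,\qquad B'=2\omega\omega'u^2 .
\end{gathered}
\label{id1}
\end{equation}
In terms of the invariant annihilation operator \cite{LR,Kam13} $A$, one has
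$\hat v=uA+\bar uA^\dagger$, $\hat\pi=u'A+\bar u'A^\dagger$ and
\begin{equation}
\hat H-E=2EA^\dagger A+\tfrac12\left(BA^2+\bar BA^{\dagger2}\right).
\label{H}
\end{equation}
The number states of $A$ can be chosen to obey $i|n\rangle'=(\hat H-E)|n\rangle$. Put
$\chi=\chi_0+\chi_1$, with $\chi_0=|0\rangle$ and $\chi_1$ linear in $g$. Up to a multiple of
$\chi_0$, Eq.~(\ref{bo}) gives
\begin{equation}
i\chi_1'=(\hat H-E)\chi_1-i\left[g(\hat H-E)\right]'\chi_0-g(\hat H-E)^2\chi_0 .
\label{chi1}
\end{equation}
By (\ref{id1}) and (\ref{H}), the matrix elements $\sqrt2\,\langle2|\cdot|0\rangle$ of $\hat H$,
$\hat H'$ and $(\hat H-E)^2$ are $\bar B$, $\bar B'$ and $4E\bar B$. Normalization makes
$\langle0|\chi_1\rangle$ imaginary. Hence, with $\beta\equiv\sqrt2\,\langle2|\chi_1\rangle$,
\begin{equation}
p=p_0+p_1,\qquad p_1=2\,{\rm Re}(u^2\beta),\qquad \beta'=4igE\bar B-(g\bar B)' .
\label{beta}
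\end{equation}
The three matrix elements are unchanged if $\hat H$ and $E$ are summed over finitely many modes, so
that (\ref{beta}) holds for each mode separately.

It remains to compute $Lp_1$. The function $f\equiv u^2$ obeys $Lf=0$ and $f''+4\omega^2f=2B$, whence
\begin{equation}
L(f\beta)=(f\beta')''+(f'\beta')'+2B\beta' .
\end{equation}
Direct multiplication gives
\begin{equation}
f\bar B=\tfrac14(h+2ip_0'),\qquad f'\bar B=2Ep_0'+\tfrac i2p_0'',\qquad
{\rm Re}(f''\bar B)=2Ep_0'' .
\label{id2}
\end{equation}
Thus ${\rm Re}(f^{(j+1)}\bar B)=4E\,{\rm Im}(f^{(j)}\bar B)$ for $j=0,1$, which implies
${\rm Re}(f^{(j)}\beta')=-[g\,{\rm Re}(f^{(j)}\bar B)]'$. Moreover
${\rm Re}(B\beta')=-(g|B|^2)'+g\omega\omega'h/2$. Therefore
\begin{equation}
-Lp_1=\tfrac12(gh)'''+4(gEp_0')''+4(g|B|^2)'-2g\omega\omega'h .
\label{Lp1}
\end{equation}
Since $E=(h+2)/8p_0$ and $|B|^2=(h^2+4p_0'^2)/16p_0^2$, the right-hand side is $F/m_P^2$ with
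$\kappa=+1$, term by term. Equation (29) of Ref.~\refcite{Kam13} is correct, with
$iR(\hat v^2)=(gh)'/2$ in its notation; the sign changes in passing to its Eq.~(30).

An exactly solvable case confirms the sign independently. For constant $U$ and $\omega$,
Eq.~(\ref{wdw}) is solved by $\sum_nc_ne^{-iq_na}\phi_n(v)$, where $\phi_n$ are the oscillator
eigenfunctions and $q_n^2=m_P^2[2U+(2n+1)\omega]$. Keep $c_0$ and an infinitesimal $c_2$. Then
$a'=q_0/m_P^2$, and $p$ oscillates with frequency
\begin{equation}
(q_2-q_0)a'=\frac{\sqrt{1+8g\omega}-1}{2g}=2\omega(1-2g\omega)+O(g^2).
\end{equation}
On the other hand, (\ref{F}) reduces to $F/m_P^2=4(1+\kappa)gEp_0'''$ with $E=\omega/2$, so that
(\ref{master}) gives the frequency $2\omega[1-(1+\kappa)g\omega]$. The two agree only for
$\kappa=+1$, which is the value used below.

\section{Solution on an arbitrary background}

Call a smooth function $y$ {\it non-oscillating of order $m$} if $y^{(j)}=O(|\eta|^{m-j})$ as
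$\eta\to-\infty$ for every $j\ge0$. We assume only that $g$ is non-oscillating of some order and that
$V\equiv k^2-\omega^2$ is non-oscillating of order $-2$. No slow-roll condition is imposed, and the
background may be any smooth one with $a'>0$ at finite times.

Let $u=e^{-ik\eta}y/\sqrt{2k}$ be the Bunch-Davies mode \cite{Bunch}, defined by
\begin{equation}
y(\eta)=1+\int_0^\infty\frac{e^{2ikt}-1}{2ik}\,(Vy)(\eta-t)\,{\rm d}t .
\end{equation}
Differentiation under the integral, Gronwall's inequality and induction on $j$ give
$(y-1)^{(j)}=O(|\eta|^{-1-j})$. Hence $gE\bar B=e^{2ik\eta}w$ with $w$ non-oscillating, of order $m$
say. Define
\begin{equation}
Z(\eta)\equiv\lim_{\delta\downarrow0}\int_{-\infty}^\eta e^{\delta s}\,(gE\bar B)(s)\,{\rm d}s .
\label{Z}
\end{equation}
Integrating by parts $N>\max(m+1,0)$ times shows that the limit exists and that
$e^{-2ik\eta}Z=O(|\eta|^m)$. The map $w\mapsto e^{-2ik\eta}Z$ is a convolution and commutes with
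${\rm d}/{\rm d}\eta$, so that $e^{-2ik\eta}Z$ is non-oscillating.

The kernel of $L$ is spanned by ${\rm Re}\,u^2$, ${\rm Im}\,u^2$ and $p_0$. By (\ref{beta}) and
(\ref{id2}), the general first-order solution of (\ref{master}) is therefore
\begin{equation}
p_1=-\tfrac12gh-8\,{\rm Im}(u^2Z)+2\,{\rm Re}(\beta_0u^2)+c\,p_0 ,
\label{general}
\end{equation}
with $\beta_0$ complex and $c$ real.

The constant $c$ is not a choice of vacuum. Equation (\ref{beta}) holds for every normalized
first-order solution of (\ref{bo}), and it allows any $\beta_0$ but only $c=0$. The reason is the
uncertainty relation. The first-order change of
$D\equiv\langle\hat v^2\rangle\langle\hat\pi^2\rangle-\frac14\langle\{\hat v,\hat\pi\}\rangle^2$
produced by $\chi_1$ is
\begin{equation}
2\,{\rm Re}\left\{\beta\left[|u'|^2u^2+|u|^2u'^2-(u\bar u'+\bar uu')uu'\right]\right\}=0 .
\end{equation}
By contrast, in the system for the three second moments from which (\ref{master}) arises by
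elimination \cite{Kam13}, the term $cp_0$ multiplies each moment by $1+c$ and gives $D=(1+2c)/4$.

The first two terms of (\ref{general}) are non-oscillating. If $\beta_0\ne0$ the third is not, because
none of its derivatives tends to zero. We have thus proved that {\it exactly one first-order solution
is non-oscillating and is the two-point function of a solution of (\ref{bo}), namely}
\begin{equation}
p_1=-\tfrac12gh-8\,{\rm Im}(u^2Z).
\label{solution}
\end{equation}

The further freedom in Refs.~\refcite{BE14,BE15} comes from perturbing the frequency. A change
$\delta\omega^2$ adds $2(p_0^2\,\delta\omega^2)'/p_0$ to (\ref{master}), so that every smooth $p_1$ is
a solution for a suitable $\delta\omega^2$. Such a change selects a different background, to which
(\ref{solution}) applies in turn if our assumptions still hold.

\section{The power spectrum}

The corrected spectrum is
\begin{equation}
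{\cal P}=\frac{k^3p_0}{2\pi^2}(1+\Delta),\qquad
\Delta\equiv\frac{p_1}{p_0}=\frac{g}{p_0}-4gE-\frac{8}{p_0}\,{\rm Im}(u^2Z).
\label{Delta}
\end{equation}
Well outside the horizon a growing mode typically has negative $E$, and this determines the sign of
the effect. {\it If $p_0'(\eta_0)\ge0$ and $E\le0$ on $[\eta_0,\eta]$, then}
\begin{equation}
\Delta(\eta)\ \ge\ -8|Z(\eta_0)|+4\int_{\eta_0}^\eta g|E|\,\frac{p_0'}{p_0}\,{\rm d}s ,
\label{bound}
\end{equation}
{\it and the integrand is non-negative.} When $\omega^2$ is non-increasing, (\ref{id1}) shows that it
suffices to check $E\le0$ at $\eta_0$.

To prove (\ref{bound}), put $\Theta(s)\equiv\int_s^\eta{\rm d}t/p_0$. The phase of $u^2$ has
derivative $-1/p_0$, so that (\ref{id2}) gives
\begin{equation}
-\frac{8}{p_0}\,{\rm Im}\left\{u^2[Z-Z(\eta_0)]\right\}
=2\int_{\eta_0}^\eta\frac{g|E|}{p_0}\left(2p_0'\cos\Theta-h\sin\Theta\right){\rm d}s .
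\end{equation}
Let $\alpha\equiv\arctan p_0'$. By (\ref{id1}), $E\le0$ implies $h\le-2$ and
$p_0''\ge4|u'|^2=(1+p_0'^2)/p_0$, i.e. $\alpha'\ge1/p_0$. Hence
$0\le\alpha(s)\le\alpha(s)+\Theta(s)\le\alpha(\eta)<\pi/2$, and
\begin{equation}
2p_0'\cos\Theta-h\sin\Theta\ \ge\ \frac{2\sin(\alpha+\Theta)}{\cos\alpha}\ \ge\ 2p_0'\ \ge\ 0 .
\end{equation}
The first two terms of (\ref{Delta}) are non-negative, and (\ref{bound}) follows.

Suppose, for example, that as $\eta\to0^-$ one has $\eta^2\omega^2\to\frac14-\nu^2$ with
$\nu>\frac12$, and that $|\eta|a'/a$ has a positive limit. By Perron's theorem \cite{Coppel}, the mode
equation has two real solutions whose logarithmic derivatives, multiplied by $|\eta|$, tend to
$\pm\nu-\frac12$. Since $u$ and $\bar u$ are independent, $u$ contains the dominant one. Thus
$|\eta|p_0'/p_0\to2\nu-1$ and $\eta^2E/p_0\to-(2\nu-1)/4$, and (\ref{bound}) applies for $\eta_0$ near
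$0$. It shows that {\it $\Delta\to+\infty$ whenever $\int(p_0/a^2)\,{\rm d}\ln a$ diverges at late
times}, as it does for a frozen tensor mode. No choice of $\beta_0$ and $c$ could reverse this, since
they change $\Delta$ by a bounded amount.

In de Sitter space the quadrature can be performed. With $x\equiv-k\eta$ and
$\varepsilon\equiv H^2/(m_P^2k^3)$, one has $u=e^{ix}(1+i/x)/\sqrt{2k}$ and
\begin{equation}
g=\frac{\varepsilon x^4}{2k},\qquad E=\frac k4\left(2-\frac2{x^2}-\frac1{x^4}\right),\qquad
\bar B=\frac{k(1+2ix)}{2x^4}e^{-2ix}.
\label{dS}
\end{equation}
In terms of $\xi\equiv2ix$ and the incomplete gamma function,
\begin{equation}
Z=\frac{\varepsilon}{48i}\left[e^{-\xi}\left(3\xi+6+\frac{20}{\xi}-\frac8{\xi^2}-\frac8{\xi^3}\right)
-8\Gamma(0,\xi)\right],
\end{equation}
and (\ref{solution}) becomes
\begin{equation}
p_1=\frac\varepsilon k\left\{\frac14+\frac{19}{12x^2}
-\frac23\,{\rm Re}\left[\left(1+\frac ix\right)^2e^{2ix}\Gamma(0,2ix)\right]\right\}.
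\label{p1dS}
\end{equation}
Since $e^{2ix}\Gamma(0,2ix)=\int_0^\infty e^{-2xt}(t+i)^{-1}{\rm d}t$, the real part in (\ref{p1dS})
is less than $\int_0^\infty e^{-2xt}(t+2/x)\,{\rm d}t=5/(4x^2)$. Hence $\Delta>\varepsilon/2$ at all
times. As $x\to0$,
\begin{equation}
\Delta=\varepsilon\left[\frac{19}6-\frac43(\gamma+\ln2x)+o(1)\right],
\label{latedS}
\end{equation}
$\gamma$ being Euler's constant. As $x\to\infty$, $\Delta\to\varepsilon/2$. The condition
$p(-\infty)=1/2k$ used in Refs.~\refcite{Kam14,Kam16} would therefore require $c=-\varepsilon/2$,
which violates the uncertainty relation.

We can now explain the relation with Ref.~\refcite{CK}, whose conventions differ in two ways. First,
its time $\tilde\eta$ is that of the background without the mode. Since $U=O(m_P^2)$,
Eq.~(\ref{grav}) gives $m_P^2a'^2/2=U+E$ to the required order, so that
${\rm d}\eta=(1-2gE)\,{\rm d}\tilde\eta$. This multiplies the Hamiltonian by $1-2gE$ and adds $2iZ$ to
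$\beta$. Second, its inner product contains the factor $1+2g\hat H$, which amounts to replacing $\chi$
by $(1+g\hat H)\chi$ and adds $g\bar B$ to $\beta$. Our $\beta=4iZ-g\bar B$ thus becomes $6iZ$. The
term $-g\bar B$ contributes $\varepsilon/2$ to (\ref{latedS}). Removing it and multiplying the rest by
$3/2$ gives
\begin{equation}
\varepsilon\,[4-2\gamma-2\ln2x]\approx\varepsilon\,[2.85-2\ln2x],
\end{equation}
which is the result of Refs.~\refcite{CK,Chat23}, constant included. The logarithm was missing from
the BO spectra because of the sign $\kappa$. Indeed, for $k=1$ the source is
$F/m_P^2=\varepsilon[4\eta^{-3}+6(1+\kappa)\eta^{-5}]$, and its resonant second term vanishes for
$\kappa=-1$.

\section{Power-law and slow-roll backgrounds}

Consider next the two-parameter family
\begin{equation}
a\propto|\eta|^{\frac12-\nu-\sigma},\qquad \omega^2=k^2-\frac\mu{\eta^2},\qquad
\mu\equiv\nu^2-\tfrac14,\qquad \nu>1,\quad|\sigma|<\tfrac12 .
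\end{equation}
Power-law inflation $a\propto t^q$, $q>1$, has $\sigma=0$ and $\nu=\frac32+1/(q-1)$. The slow-roll
backgrounds of Ref.~\refcite{Kam14} have $\nu=\frac32+2\epsilon_{SR}-\eta_{SR}$ and
$\sigma=\eta_{SR}-\epsilon_{SR}$ for scalar modes, and $\nu=\frac32+\epsilon_{SR}$ and $\sigma=0$ for
tensor modes. We extend the definition of $\varepsilon$ by
\begin{equation}
\varepsilon\equiv(2\nu-1)^2\lim_{x\to0}\frac{g\,p_0}{\eta^2x^{2\sigma}}\ \propto\ k^{-2\nu-2\sigma}.
\end{equation}
We shall show that, {\it as $x\to0$,}
\begin{equation}
\frac\Delta\varepsilon=\left[\frac1{2\nu-1}-\frac1{4\nu(\nu-\sigma)}\right]x^{2\sigma}
+\frac{2\nu+1}{4\nu}\left[K(\nu,\sigma)-\frac{x^{2\sigma}}\sigma\right]+o(1),
\label{main}
\end{equation}
{\it where}
\begin{equation}
K(\nu,\sigma)=\frac1{2\pi i}\int_{\cal C}\Gamma(\tau)\Gamma(\sigma-\tau)\,
\frac{\varphi(\tau,\sigma)}{\varphi(0,0)}\,{\rm d}\tau ,
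\label{K}
\end{equation}
\begin{equation}
\varphi(\tau,\sigma)\equiv
\frac{\Gamma(-\nu-\frac12-\tau)\,\Gamma(\nu+\tau)\,\Gamma(2\nu+\tau)\,\Gamma(\nu+\sigma-\tau)}
{\Gamma(\frac32+\sigma-\tau)\,\Gamma(\nu+1-\sigma+\tau)} .
\end{equation}
The Barnes contour ${\cal C}$ runs upwards, with the poles of the factors $\Gamma(\cdot+\tau)$ on its
left and those of the factors $\Gamma(\cdot-\tau)$ on its right. The function $K-1/\sigma$ is analytic
in both variables, and the formulas are understood as limits for $\sigma=0$ or half-odd $\nu$. In
particular, $(1-x^{2\sigma})/\sigma$ becomes $-2\ln x$ for power-law inflation.

By scaling we may set $k=1$, so that $g=g_1x^{2\nu+1+2\sigma}$ and, up to an irrelevant phase,
$u=\frac12\sqrt{\pi x}\,H^{(1)}_\nu(x)$. Put $b\equiv{\rm Im}\,\bar B$,
$p_*\equiv4^{\nu-1}\Gamma(\nu)^2/\pi$ and $E_*\equiv-(2\nu-1)p_*/4$. Up to relative errors $O(x^2)$,
\begin{equation}
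\begin{gathered}
p_0\simeq-{\rm Re}\,u^2\simeq p_*x^{1-2\nu},\qquad {\rm Im}\,u^2\simeq-\frac x{2\nu},\\
E\simeq-\tfrac12{\rm Re}\,B\simeq E_*x^{-1-2\nu},\qquad b\simeq-\frac\mu{\nu x}.
\end{gathered}
\end{equation}
With $R\equiv-\mu E_*/\nu$, integration gives
\begin{equation}
x^{2\nu}{\rm Re}\,Z=-\frac{g_1E_*^2}{\nu-\sigma}x^{2\sigma}+o(1),\qquad
{\rm Im}\,Z=g_1\left[M-\frac{Rx^{2\sigma}}{2\sigma}\right]+o(1).
\label{Zsmall}
\end{equation}
Here $M\equiv\int_0^\infty x^{2\nu+1+2\sigma}Eb\,{\rm d}x$ for $\sigma>0$. Subtracting
$Rx^{2\sigma-1}$ from the integrand on $(0,1)$ continues $M-R/2\sigma$ to ${\rm Re}\,\sigma>-1$. On
$(1,\infty)$ the prescription (\ref{Z}) amounts to writing $b=(\bar B-B)/2i$ and integrating the two
terms along $x=1\mp it$, where they decay exponentially. Hence $M-R/2\sigma$ is analytic in
$(\nu,\sigma)$. Since $\varepsilon=(2\nu-1)^2g_1p_*$, substitution of (\ref{Zsmall}) into
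(\ref{Delta}) gives (\ref{main}) with $K=2M/R$.

To evaluate $M$ we use two classical Mellin transforms, which follow from the Nicholson and
Weber-Schafheitlin integrals \cite{Watson}:
\begin{align}
\int_0^\infty x^{2t-1}(J_\nu^2+Y_\nu^2)\,{\rm d}x
&=\frac{\cos\pi\nu}{\pi^{5/2}}\,\Gamma(t)\Gamma(\tfrac12-t)\Gamma(t+\nu)\Gamma(t-\nu),
\label{M1}\\
\int_0^\infty x^{2t-1}J_\nu Y_\nu\,{\rm d}x
&=-\frac{\Gamma(t)\Gamma(\nu+t)}{2\sqrt\pi\,\Gamma(\frac12+t)\Gamma(1+\nu-t)} .
\label{M2}
\end{align}
The first holds for $|\nu|<{\rm Re}\,t<\frac12$, the second for $\nu>0$ and $0<{\rm Re}\,t<\frac12$.
By (\ref{id1}),
\begin{equation}
\frac{{\rm d}E}{{\rm d}x}=\frac{\pi\mu}{4x^2}(J_\nu^2+Y_\nu^2),\qquad
\frac{{\rm d}b}{{\rm d}x}=-\frac{\pi\mu}{x^2}J_\nu Y_\nu ,
\end{equation}
with $E\to\frac12$ and $b\to0$ at infinity. Inverting (\ref{M1}), integrating in $x$ and continuing
analytically in $\nu$, we find
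\begin{equation}
E=\frac{E_*}{2\pi i}\int_{\cal C}
\frac{\Gamma(\tau)\Gamma(-\nu-\frac12-\tau)\Gamma(\nu+\tau)\Gamma(2\nu+\tau)}
{\Gamma(-\nu-\frac12)\Gamma(\nu)\Gamma(2\nu)}\,x^{-2\nu-1-2\tau}\,{\rm d}\tau ,
\label{EMB}
\end{equation}
where the pole at $\tau=-\nu-\frac12$ supplies the constant $\frac12$. Integration by parts and
(\ref{M2}) give
\begin{equation}
\int_0^\infty x^{2t}\,b\,{\rm d}x
=-\frac{\sqrt\pi\,\mu\,\Gamma(t)\Gamma(\nu+t)}{4\,\Gamma(\frac32+t)\Gamma(1+\nu-t)},
\label{bM}
\end{equation}
which extends to all ${\rm Re}\,t>0$ by means of the rays $1\mp it$ used above.

Now take $\sigma>0$ and place ${\cal C}$ in the half-plane ${\rm Re}\,\tau\le\sigma/2$. The gamma
functions in (\ref{EMB}) decay like $e^{-2\pi|{\rm Im}\,\tau|}$ up to a power, while $x^{-2\tau}$ grows
at most like $e^{\pi|{\rm Im}\,\tau|}$ on the rays. We may therefore insert (\ref{EMB}) into $M$ and
exchange the integrals. Equation (\ref{bM}) with $t=\sigma-\tau$ then yields (\ref{K}), and analytic
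continuation in $\sigma$ completes the proof.

For applications we expand around de Sitter space, setting $d\equiv\nu-\frac32$. At $d=0$ the function
$E$ has the three terms shown in (\ref{dS}), and (\ref{bM}) gives
\begin{equation}
K(\tfrac32,\sigma)=\frac{3\,\Gamma(1+2\sigma)\cos\pi\sigma}{4^\sigma}
\left[\frac1{\sigma(1-2\sigma)(3-2\sigma)}+\frac1{1-2\sigma}-\frac{1+\sigma}2\right].
\label{K32}
\end{equation}
For the dependence on $d$, move ${\cal C}$ to ${\rm Re}\,\tau=\frac12$ and let $\sigma\to0$. With
$\psi_0\equiv\Gamma'/\Gamma$, the pole at $\tau=\sigma$ contributes $1/\sigma+S$, where
$S=\psi_0(\nu)+\psi_0(2\nu)-\psi_0(-\nu-\frac12)-\gamma$. The poles at $\tau=j-\nu-\frac12$, $j=0,1,2$,
contribute
\begin{equation}
T_j=\frac{\nu\,\Gamma(\frac32)\Gamma(\nu+\frac32)}{\Gamma(\nu)\Gamma(2\nu)}\,
\frac{\Gamma(\nu-\frac12+j)\,\Gamma(2\nu+\frac12-j)}
{j!\,(j-\frac12)(\nu+\frac12-j)\,\Gamma(\nu+2-j)} .
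\end{equation}
Up to $O(d^2)$,
\begin{equation}
\begin{gathered}
S=-\frac1d+2-2\gamma-2\ln2+\left(\pi^2-\frac{21}4\right)d,\qquad T_0=-\frac32+\frac25d,\\
T_1=3-\frac d2,\qquad T_2=\frac1d+\frac23+\left(\frac{\pi^2}3-\frac{11}4\right)d .
\end{gathered}
\end{equation}
To the same accuracy $1/\varphi(0,0)=-3d/2$, and the remaining integral, closed to the right, is
\begin{equation}
-\frac d{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}
\left(\frac1\tau-\frac1{\tau+\frac32}\right)\frac{\pi^2\,{\rm d}\tau}{\sin^2\pi\tau}
=-d\sum_{n\ge1}\left[\frac1{n^2}-\frac1{(n+\frac32)^2}\right],
\end{equation}
which equals $(\pi^2/3-40/9)\,d$. Adding these terms and expanding (\ref{K32}), we obtain
\begin{equation}
\begin{split}
(2e^\gamma)^{2\sigma}K(\nu,\sigma)={}&\frac1\sigma+\frac{25}6
+\left(\frac{5\pi^2}3-\frac{1129}{90}\right)d\\
&+\left(\frac{185}{18}-\frac{\pi^2}6\right)\sigma+O(d^2+\sigma^2).
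\end{split}
\label{SR}
\end{equation}
At $d=\sigma=0$, Eq.~(\ref{main}) reduces to (\ref{latedS}), which was obtained without Mellin
transforms.

For $\sigma<0$ the total coefficient of $x^{2\sigma}$ in (\ref{main}) is positive, and for $\sigma=0$
the correction grows like $\varepsilon(1+1/2\nu)\ln(1/x)$. For small $\sigma>0$ it tends to the
constant $\varepsilon(2\nu+1)K/4\nu$, which is positive because $K\sim1/\sigma$. The power is thus
enhanced for either sign of $\epsilon_{SR}-\eta_{SR}$. Reference \refcite{Kam14} found instead a loss
for $\epsilon_{SR}>\eta_{SR}$. The reason is that the first two terms of (\ref{Lp1}) are equal at long
wavelengths when $\sigma=0$. For $\kappa=-1$ they cancel instead of adding, and the leading source is
a remainder proportional to $\epsilon_{SR}-\eta_{SR}$.

\section{Results and open problems}

(i) With the sign corrected, the BO method makes a unique first-order prediction,
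Eq.~(\ref{solution}), on every background of the class considered. This replaces the families of
spectra of Refs.~\refcite{BE14,BE15}, and agrees in de Sitter space with Ref.~\refcite{CK} once the
clock and the inner product are matched.
\vskip 0.3cm
\noindent
(ii) Super-horizon evolution enhances the power, in the sense of (\ref{bound}). Equations
(\ref{main}), (\ref{K}) and (\ref{SR}) give the effect for power-law and slow-roll inflation, with no
term of the first-order equation dropped and no matching at horizon crossing. The loss of power of
Ref.~\refcite{Kam14} does not follow from (\ref{bo}), and the interpretation of the fits in
Refs.~\refcite{Kam15,Kam16} should be reconsidered.
\vskip 0.3cm
\noindent
(iii) The effect remains tiny. In a periodic cubic cell of unit comoving volume one has $k\ge2\pi$.
For $H^2/m_P^2\le10^{-10}$, Eq.~(\ref{latedS}) then gives $\Delta<10^{-10}$ after sixty e-folds.
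\vskip 0.3cm
\noindent
(iv) No bound on higher orders in $m_P^{-2}$ has been given, and the expansion need not be uniform
where $g|E|$ or $\Delta$ is of order one. The results also refer to the Mukhanov-Sasaki Hamiltonian
with a prescribed frequency, as in Refs.~\refcite{Kam13,BE15,CK}. They are not claimed to be invariant
under a time-dependent change of canonical variables, and they do not include the self-interactions of
the perturbations that a full one-loop calculation would require.

\end{document}
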